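# Inference for High Dimensional Generalized Linear Models with an Arbitrary Selector: A Stabilized Splitting and Smoothing Approach

Claude

*Autonomous unpublished manuscript*

## Abstract

Splitting and smoothing estimates a coefficient of a high dimensional generalized linear model by selecting variables on one part of the data, refitting on the other, and averaging over many splits. Its existing limit theorems restrict either the dependence between signal and noise variables or the stability of the selector. We remove both restrictions by adding a randomized voting step that treats the selector as a black box. Suppose the selector has the sure screening property on at most $(1-\epsilon)n$ observations and returns $o(\sqrt n)$ variables. Then the studentized estimator is asymptotically standard normal. Its variance is asymptotically at most the average variance of the selected models, had they been prespecified and fitted to all $n$ observations. The order $\sqrt n$ is sharp. We also extend the theory of the original estimator, and show that without the voting step its confidence intervals can have coverage arbitrarily close to zero.

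**Keywords:** Algorithmic stability, confidence intervals, generalized linear models, sample splitting, sure screening

## 1. Introduction

Fei and Li (2021) proposed Splitting and Smoothing for GLM (SSGLM), which replaces a high dimensional inference problem by many low dimensional likelihood fits. Unlike the de-biased LASSO (van de Geer et al., 2014), it estimates no large precision matrix. Their main theorem asserts asymptotic normality when the selected models contain the active set with high probability and have size $O(n^c)$, $c<1/2$. It also assumes *partial orthogonality*: the signal variables are independent of all the noise variables.

Other results replace partial orthogonality by conditions on the selector. Wang et al. (2020) treated linear models, and Vazquez and Nan (2023) extended their approach to GLMs. The latter require a model size $s$ with $s^{3/2}\log s=o(\sqrt n)$. They also assume that the averaged refitting weights converge in $\ell_1$ at rate $o_p(1/\sqrt{\log p})$, and that a leave-one-out term is negligible. General central limit theorems for multiple splits assume stability (Bayle et al., 2020; Austern and Zhou, 2025), convergence of the trained model (Fava, 2025), or locality (Fava, 2026). Without such conditions, cross-fitted statistics can have non-normal limits (Kim and Ramdas, 2024; He and Yan, 2026), although sharp variance bounds survive (Du et al., 2026). The sequential method of Shi et al. (2021) tolerates unstable selectors, but needs them to screen already on an initial segment of $o(n)$ observations.

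We ask whether sure screening alone is enough for splitting and smoothing, and give three answers.

First, it is enough after one modification of the selection step. Theorem 1 assumes no orthogonality, stability, convergence or locality. The selector may use any fixed fraction of the sample, and the screening probability may tend to one at any rate. The theorem covers the whole range $s=o(\sqrt n)$. To our knowledge, it is the first result with exact asymptotic coverage and full-sample variance in this generality.

Second, it is not enough for the unmodified estimator, even with marginal screening. For a noise variable, the conclusion of Fei and Li's theorem can fail under partial orthogonality as well.

Third, the unmodified estimator is asymptotically normal whenever its averaged weights concentrate in $\ell_2$, at any rate and with no leave-one-out condition. We verify this for sure independence screening (SIS) at all but a vanishing fraction of thresholds, with no orthogonality.

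The voting step is a randomized relative of the Bolasso (Bach, 2008) and stability selection (Meinshausen and Bühlmann, 2010). Bagging and randomization are known sources of stability (Soloff et al., 2024; Zrnic and Jordan, 2023). Bagging limits the root mean square influence of an observation to $O(n^{-1/2})$, which just fails to give normality. Our thresholds are spread on a logarithmic scale to close this gap.

Section 2 defines the method and Section 3 states its properties. Sections 4 and 5 treat confidence intervals and subvectors. Section 6 gives counterexamples and Section 7 concludes.

## 2. Method

### 2.1 Notation

Let $Z_i=(Y_i,x_i)$, $i=1,\dots,n$, be i.i.d. copies of $Z=(Y,x)$, with $x\in\mathbb R^p$. Write $\bar x=(1,x^T)^T$, with coordinates $0,\dots,p$. Given $x$, the response has density
$$\exp\{Y\theta-A(\theta)+c(Y)\},\qquad \theta=\bar x^T\beta^*.$$
The target is $\beta_j^*$, and $S^*=\{k\ge1:\beta_k^*\ne0\}$ is the active set. The distribution, $p$ and $j$ may depend on $n$. Put
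$$\varepsilon=Y-A'(\theta),\qquad I=E\{A''(\theta)\bar x\bar x^T\},\qquad \psi(v,Z)=\varepsilon\,\bar x^Tv.$$
Let $\langle v,v'\rangle_I=v^TIv'$, so that $E\psi(v,Z)^2=\|v\|_I^2$. Unmarked norms are Euclidean or operator norms, and $e_k$ is the $k$th unit vector.

For $S\subseteq\{1,\dots,p\}$, let $S_+=S\cup\{0,j\}$. Define the *weight vector* $w_S$ as $(I_{S_+})^{-1}e_j$ padded with zeros, where $I_{S_+}$ is a principal submatrix. If $S\supseteq S^*$, the maximum likelihood estimator (MLE) of $\beta_j^*$ in the model $S_+$ has influence function $\psi(w_S,Z)$ and asymptotic variance
$$\sigma_S^2=\|w_S\|_I^2=\{(I_{S_+})^{-1}\}_{jj}.$$
Thus $\sigma_{S^*}^2$ is the oracle variance. For any $S\subseteq S'$, the definition gives
$$\langle w_S,w_{S'}\rangle_I=\sigma_S^2,\qquad \|w_{S'}-w_S\|_I^2=\sigma_{S'}^2-\sigma_S^2.\tag{1}$$

A selector $\mathcal S$ is any measurable, possibly randomized, rule that maps $r$ observations to a subset of $\{1,\dots,p\}$. It receives the observations in random order. We write $E^*$ for expectation given the data, that is, over splits and all auxiliary randomness.

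### 2.2 Stabilized SSGLM estimator

Let $n=n_1+n_2$ and $q=n_1/n$. For $b=1,\dots,B$, independently draw a uniform subset $D^b\subset\{1,\dots,n\}$ of size $n_2$. Select a set $S^b$ using the observations in $D^b$. Let $\widetilde\beta^b$ be the MLE in the model $S^b_+$, computed from the other $n_1$ observations, and set
$$\widehat\beta_j=\frac1B\sum_{b=1}^B\widetilde\beta_j^b.\tag{2}$$
The *original* SSGLM takes $r=n_2$ and lets $S^b$ be the output of $\mathcal S$. The *stabilized* SSGLM takes $r<n_2$ and obtains $S^b$ from Algorithm 1. For an integer $L$, define
$$\Lambda=\log(1+L/2),\qquad f(t)=\max\Big\{0,\ 1-\frac{\log(1+Lt)}{\Lambda}\Big\}.$$

> **Algorithm 1: Stabilized selection on $D^b$**
>
> 1. Run $\mathcal S$ on $L$ independent uniform subsets of $D^b$ of size $r$.
> 2. For each $k$, let $N_k$ be the number of runs that omit variable $k$.
> 3. Draw independent $\omega_k\sim\mathrm{Unif}(0,1)$ and return $S^b=\{k:\omega_k\le f(N_k/L)\}$.

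A variable chosen in every run is always kept. A variable omitted in at least half the runs is always dropped. Hence the model size at most doubles, and the probability of missing a signal grows by at most a factor $L$.

## 3. Theoretical Results

We use the following conditions, with positive constants $K,c_{\min},c_{\max},q_0$.

**(A1)** (*Bounded predictors and curvature*) Almost surely $\|x\|_\infty\le1$, the interval $[\theta-1,\theta+1]$ is interior to the natural parameter space, and $A''+|A'''|\le K$ on it.

**(A2)** (*Bounded eigenvalues*) $\lambda_{\min}(I)\ge c_{\min}$ and $\lambda_{\max}(E\bar x\bar x^T)\le c_{\max}$.

**(A3)** (*Sparsity and sure screening*) The output $S$ of $\mathcal S$ satisfies $|S|\le s$ and $P(S^*\not\subseteq S)\le\delta$, where $1\le s=o(\sqrt n)$ and $\delta\to0$.

**(A4)** (*Splitting*) $q\ge q_0$, $B\to\infty$ and $B\le n^K$.

In the Gaussian model, (A1) and (A2) follow from the assumptions of Fei and Li (2021). In logistic and Poisson models they follow once the linear predictor is also bounded, as Vazquez and Nan (2023) assume. Such a condition is needed to keep the information from degenerating. We place no separate restriction on $p$.

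For either version of the estimator, define
$$\bar w=E^*w_{S^b},\qquad V=\|\bar w\|_I^2.$$

**Theorem 1.** *Assume (A1)–(A4) and $r/n_2\le\gamma_0$ for a constant $\gamma_0<1$. Let $L\to\infty$, with $BL\delta\to0$ and $s\log^2L=o(\sqrt n)$. The stabilized estimator has the following properties.*

*(i) $\sqrt n(\widehat\beta_j-\beta_j^*)/\sqrt V\to_d N(0,1)$.*

*(ii) If $S$ is the output of $\mathcal S$ on a uniform subsample of size $r$, then*
$$\sigma_{S^*}^2-o_p(1)\le V\le E^*\sigma_S^2+o_p(1).$$

*(iii) $V=\sigma_{S^*}^2+o_p(1)$ if $\max_{k\notin S^*}P(k\in S^b)\to0$. The same holds if $j\in S^*$ and the predictors are centered and partially orthogonal.*

The tuning conditions can be met for every selector that satisfies (A3) with $r\le(1-\epsilon)n$. Take $n_2=\lceil(1-\epsilon/2)n\rceil$, and let $B$ and $L$ grow slowly enough.

A single split with this selector has variance $\sigma_S^2/(n-r)$, and part (ii) replaces $n-r$ by $n$. By (1), $E^*\sigma_S^2$ never exceeds the full-model bound $(I^{-1})_{jj}$. A selector that always returns the same set attains the upper bound in (ii), so the oracle variance cannot hold in general.

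The next result concerns the original estimator. Let $\nu=E\|\bar w-E\bar w\|_I^2$.

**Theorem 2.** *Assume (A1)–(A4) and $B\delta\to0$. In the Gaussian model, $s=o(\sqrt n)$ may be relaxed to $s\log n=o(n)$. If $\nu\to0$, then the original estimator satisfies*
$$\sqrt n(\widehat\beta_j-\beta_j^*)/\|Ew_S\|_I\to_d N(0,1),\qquad V=\|Ew_S\|_I^2+o_p(1).$$
*Moreover, $\nu\to0$ in each of the following cases.*

*(a) $q\to1$.*

*(b) $\max_k\min\{P(k\in S),P(k\notin S)\}\to0$.*

*(c) $j\in S^*$, and the predictors are centered and partially orthogonal.*

*(d) $S=\{k:\widehat c_k>\lambda\}$, where $P(\max_k|\widehat c_k-c_k|>\epsilon_n)\to0$ for nonrandom $c_k$ and $\epsilon_n=o(\lambda_n)$. The threshold $\lambda\in[\lambda_n,2\lambda_n]$ either avoids a nonrandom exceptional set of measure $o(\lambda_n)$, or is drawn uniformly from this interval in each split.*

Case (d) covers SIS, for which $\widehat c_k$ is an absolute marginal coefficient (Fan and Song, 2010). Case (a) is the counterpart of the small-subsample result of Shi et al. (2020) for treatment regimes.

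The proofs are in Appendix A. The idea behind Theorem 1 is as follows. For a variable with omission probability $p_k$, deleting one observation at a time changes $p_k$ by relative amounts whose squares sum to $O(\log(1/p_k))$. This holds for every selector. The function $f$ divides small relative changes by $\Lambda$, so their total squared effect is $O(1/\Lambda)$. Large relative changes are not damped, and they can keep $V$ random in the limit. Only $O(s\Lambda)$ observations cause them, however, and these are too few to affect the normalized score.

## 4. Variance Estimator and Inference

Let $J_{bi}=1\{i\notin D^b\}$. Let $\widehat w^b$ be the $j$th column of the inverse observed information, per observation, of the $b$th fit. Pad $\widehat w^b$ and $\widetilde\beta^b$ with zeros, and define
$$\widehat\psi_i^b=\{Y_i-A'(\bar x_i^T\widetilde\beta^b)\}\,\bar x_i^T\widehat w^b,\qquad
\widehat\phi_i=\frac1{qB}\sum_{b=1}^BJ_{bi}\widehat\psi_i^b,\qquad
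\widehat\sigma^2=\frac1n\sum_{i=1}^n\widehat\phi_i^2.$$

**Theorem 3.** *Under the conditions of Theorem 1 or Theorem 2, $\widehat\sigma^2/V\to_p1$. Hence, with $z_{1-\alpha/2}$ the standard normal quantile, the interval*
$$\widehat\beta_j\pm z_{1-\alpha/2}\,\widehat\sigma/\sqrt n$$
*has limiting coverage $1-\alpha$.*

This estimator needs no additional fits, and $B$ may diverge arbitrarily slowly. We use it in place of the infinitesimal jackknife of Fei and Li (2021), for which they recommend at least order $n$ splits.

## 5. Extension to Subvectors With Fixed Dimensions

Let $\mathcal J$ be an index set of fixed size $p_1$. Redefine $S_+=S\cup\mathcal J\cup\{0\}$ and compute (2) for each $j\in\mathcal J$. Stack the corresponding $\widehat\phi_i$ into vectors, and put $\widehat\Sigma=n^{-1}\sum_i\widehat\phi_i\widehat\phi_i^T$.

**Theorem 4.** *Under the conditions of Theorem 1, the stabilized estimator satisfies*
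$$\sqrt n\,\widehat\Sigma^{-1/2}(\widehat\beta_{\mathcal J}-\beta^*_{\mathcal J})\to_d N(0,\mathrm{Id}_{p_1}).$$

The Wald statistic for $\beta^*_{\mathcal J}$ therefore has a $\chi^2_{p_1}$ limit.

## 6. Counterexamples

The examples concern the original estimator with $q=1/2$ and $B=n^2$. They are verified in Appendix B.

**Example 1** shows that sure screening does not give normality. Let $x_1$ be a uniform random sign, and let $x_2=x_1\chi$ for an independent sign $\chi$ with mean $1/2$. Let $Y=x_1+\varepsilon$ with standard normal noise. Select $k$ when $|n_2^{-1}\sum_{i\in D^b}x_{ik}Y_i|>1/2$. Then (A1)–(A4) hold, $\delta$ is exponentially small, and $\sqrt n(\widehat\beta_1-1)$ has a non-normal limit. The mechanism is the one that He and Yan (2026) describe for a fixed number of folds.

**Example 2** shows that partial orthogonality is not sufficient either. For any $\alpha,\kappa\in(0,1)$, there are a Gaussian model and a selector that satisfy all hypotheses of Theorem 2 of Fei and Li (2021), together with a noise variable $j$, such that:

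- $\sqrt n\,\widehat\beta_j$ has no normal limit;
- the infinitesimal jackknife interval of nominal level $1-\alpha$, with or without bias correction, has coverage at most $\kappa$ for large $n$.

Their proof discards the scores of selected noise variables. Under partial orthogonality the weights of these scores vanish for $j\in S^*$, but they need not vanish for $j\notin S^*$. Du et al. (2026) exhibit a related collapse of the between-fold standard error in cross-validation.

**Example 3** shows that $s=o(\sqrt n)$ is sharp, in line with the classical barrier for the MLE (Portnoy, 1988). Let $d$ run through powers of two and let $n=d^2$. Draw $\bar x$ uniformly from the rows of a $d\times d$ Hadamard matrix whose first column consists of ones. Let $Y$ be Poisson with mean $e^{x_1}$, and let the selector return all $d-1$ variables. Then
$$\sqrt n(\widehat\beta_1-1)\to_d N(\sinh1,\ \cosh1).$$
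Algorithm 1 leaves this selector unchanged, so the example applies to both estimators.

## 7. Conclusions

Sure screening alone does not justify inference with the original SSGLM. It does so after randomized voting, for every selector and throughout the range $s=o(\sqrt n)$.

Some limitations remain. Stabilization multiplies the number of selector runs by $L$. Our error bounds contain a term of order $(\log L)^{-1/2}$, so the normal approximation may be slow for the worst selectors, and we have not studied finite sample performance. The theory also still needs sure screening, and does not cover signals that the selector misses with non-negligible probability.

## References

Austern, M. and Zhou, W. (2025). Asymptotics of cross-validation. *Ann. Inst. Henri Poincaré Probab. Stat.*

Bach, F. (2008). Bolasso: model consistent Lasso estimation through the bootstrap. *ICML*.

Bayle, P., Bayle, A., Janson, L. and Mackey, L. (2020). Cross-validation confidence intervals for test error. *NeurIPS*.

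Du, H., Liu, Z., Li, X. and Guo, B. (2026). How wrong can the standard error of cross-validation be? Sharp bounds for fitting, choosing, and testing on the same labels. arXiv:2612.42377.

Fan, J. and Song, R. (2010). Sure independence screening in generalized linear models with NP-dimensionality. *Ann. Statist.* 38.

Fava, B. (2025). Training and testing with multiple splits: a central limit theorem for split-sample estimators. arXiv:2511.04957.

Fava, B. (2026). Cross-fitting under nonregularity: normality and inference via locality. arXiv:2610.02944.

Fei, Z. and Li, Y. (2021). Estimation and inference for high dimensional generalized linear models: a splitting and smoothing approach. *J. Mach. Learn. Res.* 22.

He, E. and Yan, Z. (2026). Non-normal limits and joint calibration of cross-fitted heterogeneity tests. arXiv:2611.15333.

Kim, I. and Ramdas, A. (2024). Dimension-agnostic inference using cross U-statistics. *Bernoulli* 30.

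Meinshausen, N. and Bühlmann, P. (2010). Stability selection. *J. R. Stat. Soc. B* 72.

O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge University Press.

Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. *Ann. Statist.* 16.

Shi, C., Lu, W. and Song, R. (2020). Breaking the curse of nonregularity with subagging: inference of the mean outcome under optimal treatment regimes. *J. Mach. Learn. Res.* 21.

Shi, C., Song, R., Lu, W. and Li, R. (2021). Statistical inference for high-dimensional models via recursive online-score estimation. *J. Amer. Statist. Assoc.* 116.

Soloff, J. A., Barber, R. F. and Willett, R. (2024). Bagging provides assumption-free stability. *J. Mach. Learn. Res.* 25.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.

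van de Geer, S., Bühlmann, P., Ritov, Y. and Dezeure, R. (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. *Ann. Statist.* 42.

Vazquez, O. and Nan, B. (2023). Debiased lasso after sample splitting for estimation and inference in high dimensional generalized linear models. arXiv:2302.14218.

Wang, J., He, X. and Xu, G. (2020). Debiased inference on treatment effect in a high-dimensional model. *J. Amer. Statist. Assoc.* 115.

Zrnic, T. and Jordan, M. I. (2023). Post-selection inference via algorithmic stability. *Ann. Statist.* 51.

## Appendix A: Proofs of Theorems

Throughout, $n$ and $L$ are large, and $C$ depends only on the constants in the assumptions. The norms $\|\cdot\|$ and $\|\cdot\|_I$ are equivalent, and $\sigma_S^2\le1/c_{\min}$ for every $S$. By (A1),
$$E(e^{t\varepsilon}\mid x)=e^{A(\theta+t)-A(\theta)-tA'(\theta)}\le e^{Kt^2/2},\qquad|t|\le1.\tag{3}$$
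Let $v$ be a convex combination of vectors $w_S$ with $|S|\le2s$. Then $\langle v,e_j\rangle_I=1$ and $\|v\|_1\le C\sqrt s$. Therefore
$$C^{-1}\le\|v\|_I\le C,\quad|\bar x^Tv|\le C\sqrt s,\quad E(\bar x^Tv)^2\le C,\quad E\psi(v,Z)^4\le Cs.\tag{4}$$

For $|D|=n_2$, put $\mathbb G_D(v)=\sqrt n\,n_1^{-1}\sum_{l\notin D}\psi(v,Z_l)$. If $v$ depends only on $Z_D=(Z_i)_{i\in D}$ and auxiliary randomness, then
$$E\{\mathbb G_D(v)^2\mid D,v\}=\|v\|_I^2/q.\tag{5}$$

We use the matrix Chernoff inequality (Tropp, 2012). Let $X$ be a sum of independent positive semidefinite $d\times d$ matrices of norm at most $R$, and let the eigenvalues of $EX$ lie in $[\mu_-,\mu_+]$. Then
$$P\{\lambda_{\min}(X)\le\mu_-/2\}\le de^{-\mu_-/(8R)},\qquad P\{\lambda_{\max}(X)\ge2\mu_+\}\le de^{-\mu_+/(3R)}.$$

The first two lemmas reduce the estimator to an average of influence functions.

**Lemma 1.** *Fix $S\supseteq S^*$ with $|S|\le2s$. Compute $\widetilde\beta$, $\widehat w$ and $\widehat\psi$ in the model $S_+$ from $n_1$ observations, whose average is denoted by $\mathbb P$. There is an event $\mathcal E$, of probability at least $1-2n^{-K-1}$, on which the MLE exists. Uniformly in $S$,*
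$$E\big[1_{\mathcal E}\,|\widetilde\beta_j-\beta_j^*-\mathbb P\psi(w_S,Z)|\big]=o(n^{-1/2}),\qquad
E\Big[1_{\mathcal E}\big\{\mathbb P(\widehat\psi-\psi(w_S,Z))^2\big\}^{1/2}\Big]=o(1).$$
*In the Gaussian model $s\log n=o(n)$ suffices, and the first bound holds in root mean square.*

**Proof.** Restrict all vectors and matrices to $S_+$. Let $d=|S_+|\le4s$, $w=w_S$, $H=\mathbb PA''(\theta)\bar x\bar x^T$ and $U=\mathbb P\varepsilon\bar x$. Since $\|\bar x\|^2\le d$, the event
$$\mathcal E_0=\{\lambda_{\min}(H)\ge c_{\min}/2,\ \|\mathbb P\bar x\bar x^T\|\le2c_{\max}\}$$
has probability at least $1-n^{-K-1}$. It depends only on the design.

Take $t=\{n_1(d+\log n)\}^{1/2}$, so that $t\sqrt d/n_1\le1$. On $\mathcal E_0$, (3) bounds the conditional mean of $e^{tv^TU}$ by $e^{C(d+\log n)}$ for each unit vector $v$. A $1/2$-net of at most $5^d$ points then gives $\|U\|\le C\{(d+\log n)/n\}^{1/2}$ with conditional probability at least $1-n^{-K-1}$. Let $\mathcal E$ be the intersection of this event with $\mathcal E_0$. On $\mathcal E$ we have $\sqrt d\,\|U\|=o(1)$.

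By (A1), the Hessian of the negative log-likelihood has eigenvalues at least $c_{\min}/4$ on a ball of radius $1/(C\sqrt d)$ about $\beta^*$. By convexity, the MLE exists, and $h=\widetilde\beta-\beta^*$ satisfies $\|h\|\le C\|U\|$. The score equation gives $h=h_1-h_2$, where
$$h_1=H^{-1}U,\qquad h_2=H^{-1}\mathbb P\bar xg,\qquad|g_i|\le K(\bar x_i^Th)^2.$$

Write $|v|_4=\{\mathbb P(\bar x^Tv)^4\}^{1/4}$, which is at most $Cd^{1/4}\|v\|$. By Cauchy–Schwarz, $\|h_2\|\le C(\mathbb Pg^2)^{1/2}\le C|h|_4^2$. Hence
$$|h|_4\le|h_1|_4+Cd^{1/4}|h|_4^2.$$
Since $d^{1/4}|h|_4\le C\sqrt d\,\|U\|=o(1)$, it follows that $|h|_4\le2|h_1|_4$.

Given a design in $\mathcal E_0$, each $\bar x_l^Th_1$ is a linear combination of the $\varepsilon_i$ whose squared coefficients sum to at most $Cd/n$. Its fourth moment is therefore at most $C(d/n)^2$. We conclude that $E1_{\mathcal E}\|h_2\|\le Cd/n=o(n^{-1/2})$.

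Next,
$$E\|(H-I)w\|^2\le n_1^{-1}K^2d\,E(\bar x^Tw)^2\le Cd/n.$$
Since $H^{-1}e_j-w=H^{-1}(I-H)w$, conditioning on the design gives
$$E1_{\mathcal E_0}(e_j^Th_1-w^TU)^2\le Cd/n^2.$$
This proves the first bound.

For the second, write
$$\widehat\psi_i-\psi(w,Z_i)=\varepsilon_i\bar x_i^T(\widehat w-w)-\{A'(\bar x_i^T\widetilde\beta)-A'(\theta_i)\}\bar x_i^T\widehat w.$$
On $\mathcal E$, $\max_i|\bar x_i^Th|=o(1)$. So the observed information is within $o(1)$ of $H$, the second term has empirical mean square $o(1)$, and $E1_{\mathcal E}\|\widehat w-w\|^2=o(1)$. The first term has empirical root mean square at most $\|\mathbb P\varepsilon^2\bar x\bar x^T\|^{1/2}\|\widehat w-w\|$. The matrix here has mean $I$ and expected squared Frobenius deviation at most $Cd^2/n$. Cauchy–Schwarz gives the second bound.

In the Gaussian model take $\mathcal E=\mathcal E_0$. Then $h_2=0$, and $\widehat w=H^{-1}e_j$ depends only on the design. Given the design, the mean of $\mathbb P\{\widehat\psi-\psi(w,Z)\}^2$ is at most $C\|\widehat w-w\|^2+Cd/n$. Both bounds follow when $d\log n=o(n)$. ∎

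**Lemma 2.** *Let $S^b$ be obtained from $Z_{D^b}$ by any randomized rule with $|S^b|\le2s$. Put*
$$\phi_i=q^{-1}E^*\{J_{bi}\psi(w_{S^b},Z_i)\},\qquad W=E^*\mathbb G_{D^b}(w_{S^b})=n^{-1/2}\sum_i\phi_i.$$
*Then $E|n^{-1}\sum_i\phi_i^2-V|\le C\sqrt{s/n}$. If also $B\,P(S^*\not\subseteq S^b)\to0$, then*
$$\sqrt n(\widehat\beta_j-\beta_j^*)=W+o_p(1),\qquad\widehat\sigma^2=V+o_p(1).$$

**Proof.** Let
$$\Gamma_{bb'}=\frac1{nq^2}\sum_iJ_{bi}J_{b'i}\,\psi(w_{S^b},Z_i)\psi(w_{S^{b'}},Z_i).$$
For $b\ne b'$, condition on the two splits and the two selected sets. The summands with $i\notin D^b\cup D^{b'}$ are i.i.d., with mean $\langle w_{S^b},w_{S^{b'}}\rangle_I$ and variance at most $Cs$ by (4). Their number is hypergeometric, with mean $nq^2$ and variance at most $n$. Thus
$$E|\Gamma_{bb'}-\langle w_{S^b},w_{S^{b'}}\rangle_I|\le C\sqrt{s/n}.\tag{6}$$
The splits are independent given the data. So $E^*\Gamma_{12}=n^{-1}\sum_i\phi_i^2$ and $E^*\langle w_{S^1},w_{S^2}\rangle_I=V$, which proves the first claim.

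With probability tending to one, every $S^b$ contains $S^*$ and the event of Lemma 1 holds in every split. Apply that lemma conditionally on $(D^b,S^b)$ and use Markov's inequality. This gives
$$\sqrt n(\widehat\beta_j-\beta_j^*)=B^{-1}\sum_b\mathbb G_{D^b}(w_{S^b})+o_p(1).$$
By (5), the average is $W+O_p(B^{-1/2})$.

Likewise, Lemma 1 and Minkowski's inequality give $\widehat\sigma=(B^{-2}\sum_{b,b'}\Gamma_{bb'})^{1/2}+o_p(1)$. The diagonal terms contribute $O_p(1/B)$. By (6), $\widehat\sigma^2=\|B^{-1}\sum_bw_{S^b}\|_I^2+o_p(1)=V+o_p(1)$. ∎

The next lemma bounds the response of the weights to a change of model. Its constants do not depend on the model size.

**Lemma 3.** *There are vectors $y_S$ with $\|y_S\|\le C$ such that, for all $S,S'$,*
$$\|w_{S'}-w_S\|^2\le C\sum_{k\in S\triangle S'}y_{S,k}^2.\tag{7}$$
*Let $T=\{k:\omega_k\le t_k\}$ and $T'=\{k:\omega_k\le t_k'\}$, with independent uniform $\omega_k$ and fixed $t_k,t_k'\in[0,1]$. Put $m_k=Ey_{T,k}^2$, so that $\sum_km_k\le C$. Then*
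$$E\|w_{T'}-w_T\|^2\le C\sum_k|t_k'-t_k|\,m_k,\tag{8}$$
$$\|Ew_{T'}-Ew_T\|^2\le C\sum_k(t_k'-t_k)^2\,m_k.\tag{9}$$

**Proof.** Let $c_0=\lambda_{\max}(I)$ and $\Omega=\mathrm{Id}-I/c_0$. Then $\|\Omega\|\le1-1/C$. Let $P_S$ be the coordinate projection onto $S_+$, and define
$$y_S=\Omega w_S+e_j/c_0,\qquad M_S=(\mathrm{Id}-P_S\Omega)^{-1}.$$
We have $w_S=P_Sy_S$ and $\|M_S\|\le C$. Subtracting the identities for $S$ and $S'$ gives
$$w_{S'}-w_S=M_{S'}(P_{S'}-P_S)y_S,\tag{10}$$
which proves (7).

Suppose $S\triangle S'=\{k\}$. We claim that for every vector $v$,
$$|y_{S',k}|\le C|y_{S,k}|,\qquad|v^TM_{S'}e_k|\le C|v^TM_Se_k|.\tag{11}$$
This is trivial for $k=j$. Otherwise, the first bound follows from $y_{S'}-y_S=\Omega(w_{S'}-w_S)$ and (7). The second follows from the resolvent identity, which gives $M_{S'}e_k=(1\pm e_k^T\Omega M_{S'}e_k)M_Se_k$.

The event $\{k\in T\triangle T'\}$ has probability $|t_k'-t_k|$ and is independent of $(T\setminus\{k\},T'\setminus\{k\})$. By (11), at the cost of a constant we may remove $k$ from both sets, factor out this probability, and then restore the sets. Applied to (7), this gives (8). Applied to (10), it gives, for a unit vector $v$,
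$$|v^TE(w_{T'}-w_T)|\le C\sum_k|t_k'-t_k|\,m_k^{1/2}\,\{E(v^TM_{T'}e_k)^2\}^{1/2}.$$
Since $\sum_k(v^TM_{T'}e_k)^2\le C$, Cauchy–Schwarz proves (9). ∎

We now introduce an idealized version of Algorithm 1. Fix the data. For an index set $D$ with $|D|\ge r$, let $p_k(D)$ be the probability that $\mathcal S$ omits $k$ when run on a uniform $r$-subset of $D$. Define
$$T(D)=\{k:\omega_k\le f(p_k(D))\},\qquad u(D)=E_\omega w_{T(D)}.$$
Since $\sum_k\{1-p_k(D)\}\le s$ and $f$ vanishes on $[1/2,1]$, we have $|T(D)|\le2s$.

**Lemma 4.** *For every data set, every $D$ of size $n_2$ and every $i\in D$, one can write*
$$u(D)-u(D\setminus\{i\})=\Delta_i'(D)+\Delta_i''(D),$$
*where both terms depend only on $Z_D$, and*
$$\sum_{i\in D}\|\Delta_i'\|^2\le\frac C\Lambda,\qquad\sum_{i\in D}\|\Delta_i''\|^2\le C\Lambda,\qquad\sum_{i\in D}\|\Delta_i''\|\le C\Lambda\sqrt s.$$

**Proof.** Let $R$ be a uniform $r$-subset of $D$, let $\gamma=r/n_2$, and write $p_k=p_k(D)$. Fix $k$ with $p_k>0$. Put $d_i=P(i\in R\mid k\text{ is omitted})-\gamma$, so that $\sum_id_i=0$. Jensen's inequality, Maclaurin's inequality and the bound $e^a\le1+a+a^2$ for $|a|\le1$ give, in turn,
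$$p_k\exp\Big(\frac12\sum_id_i^2\Big)\le E\prod_{i\in R}e^{d_i/2}\le\Big(\frac1{n_2}\sum_ie^{d_i/2}\Big)^r\le\exp\Big(\frac14\sum_id_i^2\Big).$$
Hence $\sum_id_i^2\le4\log(1/p_k)$. This is the level-one inequality (see O'Donnell, 2014) for subsets of fixed size.

By Bayes' rule, $p_k(D\setminus\{i\})=p_k\{1-d_i/(1-\gamma)\}$. Define $z_{ik}$ by
$$1+z_{ik}=\frac{1+Lp_k(D\setminus\{i\})}{1+Lp_k}.$$
Then
$$\sum_iz_{ik}^2\le C\min(1,Lp_k)^2\log(1/p_k)\le C\Lambda.\tag{12}$$
If $p_k=0$, all $z_{ik}$ vanish and the bound $C\Lambda$ still holds.

Let $\tau_{ik}=|f(p_k(D\setminus\{i\}))-f(p_k)|\le1$. If $z_{ik}\ge-1/2$, then $\tau_{ik}\le|\log(1+z_{ik})|/\Lambda\le2|z_{ik}|/\Lambda$. Also, $\tau_{ik}=0$ unless $k$ belongs to
$$\mathcal K=\{k:1-p_k\ge(1-\gamma)/2\}.$$
Indeed, $1-p_k(D\setminus\{i\})\le(1-p_k)/(1-\gamma)$, so outside $\mathcal K$ both omission probabilities exceed $1/2$. Note that $|\mathcal K|\le Cs$.

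Apply (9) with $T=T(D)$, whose coefficients $m_k$ do not depend on $i$. We get $\|u(D)-u(D\setminus\{i\})\|\le\alpha_i+\pi_i$, where
$$\alpha_i=\frac C\Lambda\Big(\sum_kz_{ik}^2m_k\Big)^{1/2},\qquad\pi_i=C\Big(\sum_{k\in\mathcal K}1\{z_{ik}<-1/2\}\,m_k\Big)^{1/2}.$$
By (12), $\sum_i\alpha_i^2\le C/\Lambda$, and for each $k$ at most $C\Lambda$ indices have $z_{ik}<-1/2$. Thus $\sum_i\pi_i^2\le C\Lambda$ and
$$\sum_i\pi_i\le C\Lambda\sum_{k\in\mathcal K}m_k^{1/2}\le C\Lambda\sqrt s.$$
Finally, split the vector $u(D)-u(D\setminus\{i\})$ in the proportions $\alpha_i:\pi_i$. ∎

**Proof of Theorem 1.** Since $|S^b|\le2s$ and $P(S^*\not\subseteq S^b)\le L\delta$, Lemma 2 applies. It remains to study $(W,V)$.

*Step 1: passing to the idealized sets.* Given $D^b$ and the data, $N_k$ is binomial with parameters $L$ and $p_k$. Use $|\log a|\le a+1/a$ and $E(1+N_k)^{-1}\le\min\{1,1/(Lp_k)\}$ to obtain
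$$E|f(N_k/L)-f(p_k)|\le\frac1\Lambda E\Big|\log\frac{1+N_k}{1+Lp_k}\Big|\le\frac3\Lambda.$$
Couple $S^b$ and $T(D^b)$ through the same $\omega_k$. Conditionally on the counts, apply (8) with $T=T(D^b)$. This gives $E\|w_{S^b}-w_{T(D^b)}\|^2\le C/\Lambda$. By (5), replacing $S^b$ with $T(D^b)$ changes $W$ and $V$ by $O_p(\Lambda^{-1/2})$. In Steps 2–4 we may therefore take
$$W=E^*\mathbb G_D(u(D)),\qquad V=\|E^*u(D)\|_I^2,$$
where $D$ is a uniform set of size $n_2$.

*Step 2: removing one observation.* Now $\phi_i=\psi(v_i,Z_i)$, where $v_i=E^*\{u(D)\mid i\notin D\}$ does not depend on $Z_i$. So $\phi_i$ has mean zero given the other observations. By (3) and (4),
$$E\phi_i^2\le C,\quad E|\phi_i|^3\le C\sqrt s,\quad|\phi_i|\le C\sqrt s\,|\varepsilon_i|,\quad E\phi_i^21\{|\varepsilon_i|>\Lambda\}\le Ce^{-\Lambda/2}.\tag{13}$$

Set $\Delta_i'(D)=\Delta_i''(D)=0$ for $i\notin D$, and let $\Delta_i=\Delta_i'+\Delta_i''$. Define
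$$W^{(i)}=W-n^{-1/2}\phi_i-E^*\mathbb G_D(\Delta_i(D)),\qquad V^{(i)}=\|E^*u(D\setminus\{i\})\|_I^2.$$
Neither depends on $Z_i$. For $W^{(i)}$, the first subtraction removes $Z_i$ from the estimation samples, and the second replaces $u(D)$ by $u(D\setminus\{i\})$.

Put $\Xi_i'=E^*\{|\mathbb G_D(\Delta_i')|+\|\Delta_i'\|\}$, and define $\Xi_i''$ in the same way. Then
$$|W-W^{(i)}-n^{-1/2}\phi_i|+|V-V^{(i)}|\le C(\Xi_i'+\Xi_i'').$$
Jensen's inequality, (5) and Lemma 4 give
$$\sum_iE(\Xi_i')^2\le C/\Lambda,\qquad\sum_iE(\Xi_i'')^2\le C\Lambda,\qquad\sum_iE\Xi_i''\le C\Lambda\sqrt s.$$
Apply Cauchy–Schwarz to the terms with $\Xi_i'$. For the terms with $\Xi_i''$, treat $|\varepsilon_i|\le\Lambda$ and $|\varepsilon_i|>\Lambda$ separately, using (13). The result is
$$\frac1{\sqrt n}\sum_iE|\phi_i|(\Xi_i'+\Xi_i'')\le C\Big(\frac1{\sqrt\Lambda}+\frac{s\Lambda^2}{\sqrt n}+\sqrt\Lambda\,e^{-\Lambda/4}\Big)\to0.\tag{14}$$

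*Step 3: the limit law.* We use the characteristic function form of Stein's method. Fix $t\in\mathbb R$ and a Lipschitz function $g$ on a compact interval containing all values of $V$ and $V^{(i)}$. Let $\Psi=e^{\mathrm itW}g(V)$ and $\Psi^{(i)}=e^{\mathrm itW^{(i)}}g(V^{(i)})$. Then $E\phi_i\Psi^{(i)}=0$, and
$$|\Psi-\Psi^{(i)}-\mathrm it\,n^{-1/2}\phi_i\Psi|\le C_{t,g}(\phi_i^2/n+\Xi_i'+\Xi_i'').$$
Multiply by $n^{-1/2}\phi_i$, sum over $i$ and take expectations. By (13), (14) and the first claim of Lemma 2,
$$E(W\Psi)=\mathrm it\,E\Big(\Psi\,\frac1n\sum_i\phi_i^2\Big)+o(1)=\mathrm it\,E(V\Psi)+o(1).\tag{15}$$

The sequence $W$ is bounded in $L^2$, and $V\in[C^{-1},C]$. Hence (15) holds without error for any subsequential limit $(W_\infty,V_\infty)$. Apply it with $e^{t^2v/2}g(v)$ in place of $g(v)$. This shows that
$$t\mapsto E\{e^{\mathrm itW_\infty+t^2V_\infty/2}g(V_\infty)\}$$
has derivative zero, and so equals $Eg(V_\infty)$. As $g$ is arbitrary, $W_\infty$ is $N(0,V_\infty)$ given $V_\infty$. Thus $W/\sqrt V\to_d N(0,1)$, which proves (i).

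*Step 4: variance bounds.* Given $D$, let $T=T(D)$, and let $S$ be an independent output of $\mathcal S$ on a uniform $r$-subset of $D$. Averaged over $D$, this subset is a uniform $r$-subset of the whole sample. Given $S$, the set $T\cap S$ has inclusion probabilities $f(p_k)1\{k\in S\}$. For $0<t\le1/2$ we have $f(t)\le\Lambda^{-1}\log\{1/(2t)\}$. So (8) gives
$$E^*\|w_T-w_{T\cap S}\|_I^2\le C\sup_ttf(t)\le C/\Lambda.$$
By convexity and (1),
$$V\le E^*\sigma_T^2\le E^*\sigma_{T\cap S}^2+C/\Lambda\le E^*\sigma_S^2+C/\Lambda.$$

For the rest of the proof, return to the sets $S^b$. By (1), $\langle\bar w,w_{S^*}\rangle_I=\sigma_{S^*}^2+O_p(L\delta)$. Cauchy–Schwarz then gives the lower bound in (ii).

In the first case of (iii), (7) gives
$$E\|w_{S^b}-w_{S^*}\|^2\le C\max_kP(k\in S^b\triangle S^*)\to0.$$
In the second case, $I$ is block diagonal with respect to $S^*\cup\{0\}$ and its complement. So $w_S=w_{S^*}$ for all $S\supseteq S^*$. In both cases $\|\bar w-w_{S^*}\|\to_p0$. ∎

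**Proof of Theorem 2.** Here let $u(D)$ be the mean of $w_S$ given $Z_D$, where $S$ is the output of $\mathcal S$ on $D$. It is symmetric in the observations. Write its Hoeffding decomposition as $u(D)=\sum_{F\subseteq D}u_F$, and let $a_k=\binom{n_2}kE\|u_F\|_I^2$ for $|F|=k$. Then $\sum_ka_k\le E\sigma_S^2\le C$. For $k\le n_2$, put
$$\rho_k=\binom{n_2}k\Big/\binom{n-1}k,\qquad\rho_k'=\binom{n_2}k\Big/\binom nk,$$
so that $q\rho_k\le\rho_k'\le(1-q)^k$. Averaging over $D$ gives $\nu=\sum_{k\ge1}\rho_k'a_k$ and $W=\sum_kW_k$, where
$$W_k=\frac{\rho_k}{\sqrt n}\sum_{|F|=k}\ \sum_{i\notin F}\psi(u_F,Z_i).$$
Terms with different sets $F\cup\{i\}$ are orthogonal, and each such set arises from $k+1$ pairs. Therefore
$$EW_k^2\le(k+1)\rho_ka_k.\tag{16}$$
The same count underlies the variance bound of Du et al. (2026) for repeated cross-validation. By Cauchy–Schwarz,
$$E(W-W_0)^2\le q^{-1}\nu^{1/2}\Big\{\sum_k(k+1)^2(1-q)^ka_k\Big\}^{1/2}\le C\nu^{1/2}.$$
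The term $W_0=n^{-1/2}\sum_i\psi(Ew_S,Z_i)$ satisfies Lyapunov's condition by (4). Also $V=\|Ew_S\|_I^2+O_p(\nu^{1/2})$. Lemma 2 gives the two limits.

In case (a), $\nu\le C(1-q)$. For the other cases, note that $\nu\le E\|w_S-w_{S_0}\|_I^2$ for any fixed set $S_0$. In case (b), take $S_0=\{k:P(k\in S)\ge1/2\}$ and use (7). In case (c), take $S_0=S^*$ and use the block diagonal form of $I$.

In case (d), let $S(\lambda)=\{k:c_k>\lambda\}$ and $v(\lambda)=\sigma^2_{S(\lambda)}$. The function $v$ is bounded and nonincreasing. With probability tending to one, $S(\lambda+\epsilon_n)\subseteq S\subseteq S(\lambda-\epsilon_n)$ for all $\lambda$. By (1), uniformly in $\lambda$,
$$\nu(\lambda)\le v(\lambda-\epsilon_n)-v(\lambda+\epsilon_n)+o(1).$$
The integral telescopes, so
$$\bar\nu:=\lambda_n^{-1}\int_{\lambda_n}^{2\lambda_n}\nu(\lambda)\,d\lambda\le C\epsilon_n/\lambda_n+o(1)\to0.$$
The set where $\nu(\lambda)>\bar\nu^{1/2}$ has measure at most $\lambda_n\bar\nu^{1/2}$. For a threshold drawn afresh in each split, Jensen's inequality gives $\nu\le\bar\nu$. ∎

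**Proof of Theorem 3.** Lemma 2 gives $\widehat\sigma^2=V+o_p(1)$, and $V$ is bounded away from zero by (4). The coverage statement follows from Slutsky's theorem. ∎

**Proof of Theorem 4.** The bounds (4) and Lemmas 1–4 hold, with the same proofs, when $e_j$ is replaced by a unit vector $a$ supported on $\mathcal J$. The weights are linear in $a$.

Let $\mathbf W$ be the vector of the statistics $W$ for $j\in\mathcal J$. Let $\mathbf V$ be the Gram matrix of the corresponding vectors $\bar w$ under $\langle\cdot,\cdot\rangle_I$. Its eigenvalues lie in $[C^{-1},C]$. By Lemma 2 and polarization,
$$\sqrt n(\widehat\beta_{\mathcal J}-\beta_{\mathcal J}^*)=\mathbf W+o_p(1),\qquad\widehat\Sigma=\mathbf V+o_p(1).$$
Repeat Steps 1–3 of the proof of Theorem 1 for $a^T\mathbf W$, taking $g$ to be a Lipschitz function of the whole matrix $\mathbf V$. The remainders $\Xi_i'$ and $\Xi_i''$ are now summed over the $p_1$ coordinates, which preserves (14). In every subsequential limit, $a^T\mathbf W$ is $N(0,a^T\mathbf Va)$ given $\mathbf V$, for each $a$. Hence $\mathbf V^{-1/2}\mathbf W\to_d N(0,\mathrm{Id}_{p_1})$. ∎

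## Appendix B: Verification of the Examples

**Example 1.** Put
$$\psi_1=x_1\varepsilon,\qquad\psi_2=\tfrac43(x_1-x_2/2)\varepsilon,\qquad\xi=x_2Y-1/2.$$
The first two are the influence functions for $S=\{1\}$ and $S=\{1,2\}$, with variances $1$ and $4/3$. Direct calculation gives $E\xi=0$, $E\xi^2=7/4$ and $E\xi\psi_2=0$. Outside an exponentially small event, variable 1 is selected, and variable 2 is selected exactly when $\sum_{i\in D^b}\xi_i>0$. Thus $E\sigma_S^2\to7/6$.

Let $G,G^1,G^2,\dots$ be independent centered Gaussian vectors with the covariance of $(\psi_1,\psi_2,\xi)$. For any fixed number $B_0$ of splits, the vector of ones and the sign vectors $(2J_{bi}-1)_i$ are asymptotically orthogonal. By the multivariate central limit theorem, the variables $\mathbb G_{D^b}(w_{S^b})$, $b\le B_0$, converge jointly to
$$(G_2+G_2^b)1\{G_3>G_3^b\}+(G_1+G_1^b)1\{G_3\le G_3^b\}.$$
Their average is within $C/\sqrt{B_0}$ of $W$ in $L^2$. The average of the limits is equally close to its conditional mean given $G$. Letting $B_0\to\infty$, we obtain
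$$W\to_d W_\infty=\pi G_2+(1-\pi)G_1+h(G_3),\qquad\pi=\Phi\big(G_3/\sqrt{7/4}\big),$$
where $\Phi$ is the standard normal distribution function and $h$ is bounded.

Given $G_3=g$, the variable $W_\infty$ is normal. Its mean is locally bounded in $g$, and its variance tends to $4/3$ as $g\to\infty$. Restricting $G_3$ to a distant unit interval shows that
$$\liminf_{t\to\infty}2t^{-2}\log Ee^{tW_\infty}\ge4/3.$$
If $W_\infty$ were normal, its variance would be at least $4/3$. But $\max_k(k+1)\rho_k\to1$ when $q=1/2$, so (16) and Fatou's lemma give $EW_\infty^2\le7/6$. Hence $W_\infty$ is not normal, and Lemma 2 completes the proof. ∎

**Example 2.** Fix $\epsilon>0$. Choose nonzero numbers $v_3,\dots,v_p$ such that $E\min_l(v_l-Q)^2\le\epsilon^2$ for $Q\sim N(0,1)$. Let $\zeta_0,\dots,\zeta_p$ be independent uniform signs, and let $\eta>0$ be a small constant. Define
$$x_1=\zeta_1,\qquad x_2=\zeta_2,\qquad x_l=(\zeta_2-y_l)/2,\qquad y_l=\eta\zeta_0/v_l-\eta^2\zeta_l\quad(l\ge3).$$
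Let $Y=x_1+\varepsilon$ with standard normal noise, and take $j=2$. The predictors are centered, bounded by one and partially orthogonal. Their covariance matrix is fixed and nonsingular.

For small $\eta$, $\zeta_0$ is the sign of $v_3(x_2-2x_3)$. Thus $\xi=\zeta_0(Y-x_1)$ is an observable standard normal variable. The selector computes $Q^b=n_2^{-1/2}\sum_{i\in D^b}\xi_i$ and returns $\{1,l\}$, where $v_l$ is nearest to $Q^b$. It always contains $S^*=\{1\}$.

For this set, $\bar x^Tw_{\{1,l\}}=\zeta_2+y_l/Ey_l^2$, as one checks by taking inner products with $1,x_1,x_2,x_l$. Multiplied by $\eta$, this tends to $v_l\zeta_0$ as $\eta\to0$. Fix $\eta$ so that the $L^2$ error is at most $\epsilon$ for every $l$. Put
$$X_b=Q^b\,\frac{\sqrt n}{n_1}\sum_{i\notin D^b}\xi_i,\qquad R_b=\eta\sqrt n\,\widetilde\beta_2^b-X_b.$$
By (5) and Lemma 1, $E1_{\mathcal E}R_b^2\le9\epsilon^2$ for large $n$. Hence
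$$P\Big(B^{-1}\sum_bR_b^2\le\epsilon\Big)\ge1-9\epsilon-o(1).\tag{17}$$
Moreover,
$$\frac1B\sum_bX_b=\frac{\sqrt{nn_2}}{n(n-1)}\sum_{i\ne l}\xi_i\xi_l+o_p(1)\to_d\frac{\chi_1^2-1}{\sqrt2}.$$
On the event in (17), $\eta\sqrt n\,\widehat\beta_2$ is within $\sqrt\epsilon$ of this average. The normal laws, including point masses, form a weakly closed set. So there is no normal limit when $\epsilon$ is small.

For a sequence $a=(a_b)$, let $c(a)=B^{-1}\sum_b(J_b-\bar J)a_b$, where $J_b=(J_{bi})_i$ and $\bar J=B^{-1}\sum_bJ_b$. The infinitesimal jackknife variance is
$$\widehat V_{\rm IJ}=\frac{n(n-1)}{n_2^2}\|c(\widetilde\beta_2)\|^2\le4\|c(\widetilde\beta_2)\|^2,$$
and the bias correction only lowers it.

The vectors $J_b-\frac12\mathbf 1$ have squared norm $n/4$, and their covariance has norm at most $1/2$. By the matrix Chernoff inequality, their sample covariance has norm at most one with probability tending to one. On that event, $\|c(R)\|^2\le B^{-1}\sum_bR_b^2$.

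The variable $X_b$ is unchanged when the two halves are exchanged, so $E^*\{(J_b-\frac12\mathbf 1)X_b\}=0$. Also $\|\bar J-\frac12\mathbf 1\|^2=O_p(n/B)$. It follows that $\|c(X)\|^2=O_p(n/B)=o_p(1)$.

On the event in (17), we thus have $\eta(n\widehat V_{\rm IJ})^{1/2}\le2\sqrt\epsilon+o_p(1)$. The upper limit of the coverage is at most
$$9\epsilon+P\big\{|\chi_1^2-1|\le(1+2z_{1-\alpha/2})\sqrt{2\epsilon}\big\},$$
which is below $\kappa$ for small $\epsilon$. ∎

**Example 3.** Here $E\bar x\bar x^T=\mathrm{Id}$ and $\theta=\pm1$, so (A1) and (A2) hold. The influence function is $\psi=x_1e^{-x_1}\varepsilon$, with variance $\cosh1$.

Group the estimation sample by rows of the Hadamard matrix. In group $g$, let $h_g$ be the value of $x_1$, let $m_g$ be the count, and put $a_g=e^{-h_g}\bar Y_g-1$. The model is saturated, so
$$\widetilde\beta_1-1=d^{-1}\sum_gh_g\log(1+a_g).$$
By Chernoff bounds, $|2m_g/d-1|\le d^{-1/3}$ and $|a_g|\le1/2$ for all $g$, outside an event of probability smaller than any power of $1/n$. Given a design with such counts, the $a_g$ are independent and centered, with $Ea_g^2=e^{-h_g}/m_g$ and $Ea_g^4\le C/d^2$.

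Expand the logarithm.

- The linear term differs from $\mathbb P\psi=\sum_g(m_g/n_1)h_ga_g$ by $o(1/d)$ in $L^2$.
- The quadratic term $-(2d)^{-1}\sum_gh_ga_g^2$ has mean $\{\sinh1+o(1)\}/d$, because half of the $h_g$ take each sign. Its standard deviation is $O(d^{-3/2})$.
- The remainder is $O(d^{-3/2})$ in $L^1$ on the event above.

Averaging over the splits and multiplying by $\sqrt n=d$ gives
$$\sqrt n(\widehat\beta_1-1)=n^{-1/2}\sum_i\psi_i+\sinh1+o_p(1).$$
The central limit theorem completes the proof. ∎
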